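\documentclass{amsart}
\usepackage{amssymb}

\newcommand\A{\mathbb A}
\renewcommand\P{\mathbb P}
\newcommand\Z{\mathbb Z}
\DeclareMathOperator\spec{Spec}
\DeclareMathOperator\height{ht}
\DeclareMathOperator\Pic{Pic}
\newcommand\fa{{\mathfrak a}}
\newcommand\fq{{\mathfrak q}}
\newcommand\cC{{\mathcal C}}
\newcommand\cE{{\mathcal E}}
\newcommand\cO{{\mathcal O}}
\newcommand\bG{{\mathbf G}}
\newcommand\bH{{\mathbf H}}
\newcommand\bS{{\mathbf S}}
\newcommand\bGL{{\mathbf{GL}}}
\newcommand\bSL{{\mathbf{SL}}}
\newcommand\bSO{{\mathbf{SO}}}
\newcommand\bSp{{\mathbf{Sp}}}
\newcommand\bSpin{{\mathbf{Spin}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem*{remarks*}{Remarks}

\title[On the Nisnevich conjecture over ramified regular rings]{On the Nisnevich conjecture for classical groups over ramified regular local rings}
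\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A conjecture of Nisnevich says that a generically trivial principal bundle under a totally isotropic reductive group is trivial on the complement of a regular divisor in a regular local scheme. We prove it for split classical groups and for orthogonal and spin groups of sufficiently large isotropic rank, over every regular local ring containing $1/2$. The ring may be ramified, and the divisor may have strict normal crossings. The bound on the rank is the dimension of any regular local base over which the ring is geometrically regular and the data are defined.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $R$ be a regular local ring, let $f$ be a regular parameter of $R$, and let $\bG$ be a reductive $R$-group scheme. Nisnevich~\cite{Nisnevich} conjectured that generically trivial principal $\bG$-bundles over $R[1/f]$ are trivial. The counterexamples of Fedorov~\cite{FedorovPurity} show that some isotropy is needed, and the conjecture is now stated for totally isotropic $\bG$. For $\bGL_n$ it is a question of Quillen~\cite{Quillen}. Rao~\cite{Rao} raised the same question about projective modules when $f$ is a product of several members of a regular system of parameters.

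For rings containing a field, the conjecture of Nisnevich is a theorem of Fedorov~\cite{FedorovPurity} and \v Cesnavi\v cius~\cite{Cesnavicius}. The latter paper also treats rings geometrically regular over a Dedekind subring containing $f$. Quillen's question was answered in dimension three by Gabber~\cite{Gabber} and in dimension four by Li~\cite{Li}.

The companion conjecture of Grothendieck and Serre concerns bundles over $R$ itself. In mixed characteristic Fedorov~\cite{FedorovMixed} proved it for split groups and a large class of rings smooth over a discrete valuation ring. The work that followed, see~\cite{CesnaviciusFedorov}, led to the proof of the unramified case by Liu~\cite{Liu}. Tursunbaev~\cite{Tursunbaev} has proved it for special orthogonal groups over all regular local rings containing $1/2$.

Here we prove the conjecture of Nisnevich, with Rao's divisors, for classical groups of large rank and \emph{with no restriction on the ramification of $R$ or of the divisor}. We do not prove the whole conjecture. Groups of small rank, exceptional groups, the other non-split forms, and residue characteristic two outside type $A$ are not covered.

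\subsection{Definitions and conventions}
A homomorphism of Noetherian rings is \emph{geometrically regular} if it is flat with geometrically regular fibers. A $\bG$-bundle means a principal $\bG$-bundle. A reductive group scheme is \emph{totally isotropic} if, over each local ring of the base, each simple factor of its adjoint group has a proper parabolic subgroup.

Quadratic and symplectic spaces are non-degenerate, and they are considered only over rings containing $1/2$. We write $\mathbb H$ for the hyperbolic plane of either kind. A space has \emph{Witt index at least $n$} if $\mathbb H^n$ is an orthogonal summand of it. The unit ideal has infinite height.

\subsection{Main result}
\begin{theorem}\label{th:main}
Let $\Lambda$ be a regular local ring of dimension $b$ in which $2$ is invertible. Let $x_1,\dots,x_t$, where $t\ge1$, be a part of a regular system of parameters of $\Lambda$, and put $f:=x_1\dotsm x_t$. Let $\Lambda\to R$ be a geometrically regular local homomorphism of Noetherian local rings. Let $\bG$ be one of the following group schemes:
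\begin{enumerate}
\item[(i)] a split reductive group scheme all of whose simple factors are of classical type and of rank greater than $b$;
\item[(ii)] $\bSO(q)$ or $\bSpin(q)$, where $q$ is a quadratic space over $\Lambda$ of Witt index greater than $b$.
\end{enumerate}
Then every generically trivial $\bG$-bundle over $R[1/f]$ is trivial. If $\bG$ is as in~\textup{(i)} and all its simple factors are of type $A$, then $2$ need not be invertible.
\end{theorem}

\begin{remarks*}
$\bullet$ One may take $\Lambda=R$. Thus the theorem applies to \emph{every} regular local ring containing $1/2$, and to every strict normal crossings divisor in it, once the rank exceeds $\dim R$.

$\bullet$ In general the bound does not involve $\dim R$. For instance, let $R$ be the local ring of a smooth scheme over $\Z_p[x_1,\dots,x_c]/(x_1\dotsm x_c-p)$ at a point lying over the origin, and let $f$ be a product of some of the $x_i$. Then one may take $b=c$.

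$\bullet$ The theorem also applies to ramified divisors in unramified rings. Take $\Lambda=\Z_p[[y_1,\dots,y_s]]$ and $f=p-g$, where $g\in(y_1,\dots,y_s)^2$ is arbitrary. Then $b=s+1$.
\end{remarks*}

The main ingredient is a cancellation theorem, in which the divisor may have arbitrary singularities.

\begin{theorem}\label{th:cancel}
Let $\Lambda$ be a regular local ring of dimension $b$, and let $f$ be a non-zero element of its maximal ideal. Let $\Lambda\to R$ be a geometrically regular local homomorphism of Noetherian local rings, and put $A:=R[1/f]$.
\begin{enumerate}
\item[(i)] A finitely generated stably free $A$-module of rank greater than $b$ is free.
\item[(ii)] Assume that $2$ is invertible in $\Lambda$. Let $M$ be a quadratic or symplectic space over $\Lambda$ of Witt index greater than $b$, and let $E$ be a space of the same kind over $A$. If $E\perp\mathbb H^N\simeq M_A\perp\mathbb H^N$ for some $N$, then $E\simeq M_A$.
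\end{enumerate}
\end{theorem}

The cancellation theorems of Bass~\cite{Bass} and Roy~\cite{Roy} require the rank, or the Witt index, to exceed $\dim A=\dim R-1$. So Theorem~\ref{th:cancel} is classical for $\Lambda=R$, and in that case Theorem~\ref{th:main} follows from Tursunbaev's theorem by the localization argument of Section~\ref{sect:end}. The new point is that $\dim R$ is replaced by $\dim\Lambda$.

\subsection{Example: projective modules and quadratic forms}
Theorem~\ref{th:main} will be derived from the following statement. Its first part answers Rao's question in ranks greater than $b$.

\begin{theorem}\label{th:forms}
Let $\Lambda$, $R$, and $f$ be as in Theorem~\ref{th:main}, except that $2$ need not be invertible. Put $A:=R[1/f]$.
\begin{enumerate}
\item[(i)] Finitely generated projective $A$-modules of rank greater than $b$ are free.
\item[(ii)] Assume that $2$ is invertible in $\Lambda$. Let $M$ be a quadratic or symplectic space over $\Lambda$ of Witt index greater than $b$. A space over $A$ that becomes isometric to $M$ over the fraction field of $A$ is isometric to $M_A$.
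\end{enumerate}
\end{theorem}

\subsection{Outline of the paper}
A cancellation problem is given by a unimodular vector. In Section~\ref{sect:A1} we show that it is enough to extend this vector to a suitable finite subscheme of $\A^1_A$.

In Section~\ref{sect:curve} we construct the subscheme. The guiding idea comes from~\cite{FedorovMixed}, where a bundle is simplified outside a subset of codimension two in order to make up for the dimension of the base discrete valuation ring. For a base of dimension $b$ we use a subset of codimension $b+1$, and this is where the bound on the rank enters. We make no assumption on a compactification.

Theorem~\ref{th:cancel} is proved in Section~\ref{sect:cancel}. In Section~\ref{sect:end} we prove Theorems~\ref{th:forms} and~\ref{th:main}.

\section{Unimodular vectors over $\A^1$}\label{sect:A1}

\subsection{Three cases}\label{sect:cases}
Let $\Lambda$ be as in Theorem~\ref{th:cancel}; note that $b\ge1$. Fix $n>b$. We treat the following cases together.
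\begin{enumerate}
\item[(L)] $M=\Lambda^n$, $V=M\oplus\Lambda$, and $\bH=\bSL(V)$.
\item[(S)] $M=\mathbb H^n$ is symplectic, $V=M\perp\mathbb H$, and $\bH=\bSp(V)$.
\item[(O)] $M=q_0\perp\mathbb H^n$ is quadratic, $V=M\perp\mathbb H$, and $\bH=\bSO(V)$.
\end{enumerate}
In case (L), let $e_0,\dots,e_n$ be the standard basis of $V$. In the other cases, let $(e_i,e_i^*)$, $0\le i\le n$, be the standard hyperbolic pairs of $V$. The index $0$ always corresponds to the summand added to $M$.

Denote by $a_i(v)$ and $c_i(v)$ the coefficients of $e_i$ and $e_i^*$ in a vector $v$. In case (O), denote by $z(v)$ the component of $v$ in $q_0$. The quadratic form of $V$ is then
\[
    Q=q_0(z)+a_0c_0+\dots+a_nc_n.
\]

Let $\cC$ be the $\Lambda$-scheme of unimodular vectors of $V$; in case (O) we also require $Q=0$. It is smooth over $\Lambda$. For a $\Lambda$-algebra $S$ and $v\in\cC(S)$ put
\[
    \fa(v):=(a_1(v),\dots,a_n(v))\subset S.
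\]
Put $\Phi(v):=V_S/Sv$ in case (L) and $\Phi(v):=v^\perp/Sv$ in the other cases. This is a projective module, a symplectic space, or a quadratic space respectively. Its formation commutes with base change, and its isomorphism class depends only on the $\bH(S)$-orbit of $v$.

\begin{lemma}\label{lm:trivial}
If $a_0(v)-1\in\fa(v)$, then $\Phi(v)\simeq M_S$.
\end{lemma}
\begin{proof}
The group $\bSL_{n+1}(S)$ maps to $\bH(S)$: it acts on the span of the $e_i$ in the standard way, on the span of the $e_i^*$ by the dual action, and trivially on $q_0$. Adding a linear combination of $a_1(v),\dots,a_n(v)$ to $a_0(v)$, we may assume that $a_0(v)=1$.

In case (L), the vectors $v,e_1,\dots,e_n$ now form a basis. In the other cases, let $\langle\,,\rangle$ be the bilinear form of $V$, so that $\langle v,e_0^*\rangle=1$. The map $u\mapsto u-\langle v,u\rangle e_0^*$ sends $M_S$ into $v^\perp$ and preserves the form. It induces a form-preserving map $M_S\to\Phi(v)$ of non-degenerate spaces of the same rank. Such a map is an isomorphism.
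\end{proof}

\subsection{A Horrocks type criterion}
We use the following theorem of \v Cesnavi\v cius and Fedorov~\cite{CesnaviciusFedorov}, which for $\bGL_n$ goes back to Horrocks and Quillen.

\smallskip
\noindent(H) \emph{Let $\bG$ be a totally isotropic reductive group scheme over a ring $A$. If a $\bG$-bundle over $\P^1_A$ is trivial along the section at infinity, then it is trivial over $\A^1_A$.}

\begin{proposition}\label{pr:criterion}
Let $A$ be a regular domain that is a $\Lambda$-algebra, and let $v\in\cC(A)$. Assume that there are an ideal $I\subset A[T]$ containing a monic polynomial and a vector $w\in\cC(A[T]/TI^2)$ such that
\[
    w|_{T=0}=v,\qquad\fa(w)=I/TI^2.
\]
Then $\Phi(v)\simeq M_A$.
\end{proposition}
\begin{proof}
Put $B:=A[T]$. We first extend $v$ to an element of $\cC(B)$. The splitting of ideals used for this is familiar from the theory of Euler classes, cf.~\cite{BhatwadekarSridharan}.

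Lift $w$ to an arbitrary vector $w'\in V_B$, and let $\fa$ be the ideal generated by $a_1(w'),\dots,a_n(w')$. Then $\fa+TI^2=I$, that is, $I/\fa=TI\cdot(I/\fa)$. By the Nakayama Lemma there is $e\in TI$ such that $(1-e)I\subset\fa$. Put $I':=\fa+(1-e)$. This ideal is comaximal with $TI$, and hence with $I$ and with $TI^2$. Since $II'\subset\fa\subset I\cap I'$, we have
\[
    \fa=II'.
\]
By the Chinese Remainder Theorem we can add elements of $TI^2$ to the coordinates of $w'$ other than $a_1,\dots,a_n$ so that $w'\equiv e_0\pmod{I'}$.

In case (O) one more correction is needed. We have
\[
    Q(w')\in TI^2\cap I'=TI^2I'=TI\cdot\fa.
\]
Write $Q(w')=\sum_{i=1}^n\varepsilon_ia_i(w')$ with $\varepsilon_i\in TI$, and subtract $\varepsilon_i$ from $c_i(w')$ for $1\le i\le n$. After this, $Q(w')=0$.

In all three cases we now have
\[
    w'\equiv w\pmod{TI},\qquad a_0(w')\equiv1\pmod{I'}.
\]
A prime ideal containing all coordinates of $w'$ would contain $\fa$, hence $I$ or $I'$. The two congruences exclude this. Thus $w'\in\cC(B)$ and $w'|_{T=0}=v$.

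Let $P\in I$ be monic. Over $B[1/P]$ the ideals $\fa$ and $I'$ coincide, so $\Phi(w')$ is isomorphic to $M$ over $B[1/P]$ by Lemma~\ref{lm:trivial}. The zero locus $Z$ of $P$ is closed in $\P^1_A$ and does not meet the section at infinity. Glue $\Phi(w')$ to the constant object $M$ over $\P^1_A-Z$. We get a bundle over $\P^1_A$ under the automorphism group of $M$, trivialized over $\P^1_A-Z$.

In case (O), the trivialization gives a rational section of the discriminant double cover. This section extends to $\P^1_A$ because $\P^1_A$ is normal. So the bundle reduces to $\bSO(M)$, compatibly with the trivialization.

Since $n\ge2$, the groups $\bGL(M)$, $\bSp(M)$, and $\bSO(M)$ occurring in the three cases are totally isotropic. By (H) we get $\Phi(w')\simeq M_B$. It remains to set $T=0$.
\end{proof}

\section{Constructing a relative curve}\label{sect:curve}
In this section $\Lambda$, $R$, $f$, and $A$ are as in Theorem~\ref{th:cancel}, and we keep the notation of Section~\ref{sect:cases}. The ring $R$ is regular, and $f\ne0$ in $R$ by flatness.

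\subsection{General position}
The next lemma provides the subset of large codimension. No assumption on the residue field is needed.

\begin{lemma}\label{lm:position}
For every $v\in\cC(A)$ there is $h\in\bH(\Lambda)$ such that $\height\fa(hv)\ge n$.
\end{lemma}
\begin{proof}
Let $\cC_0\subset\cC$ be given by $a_1=\dots=a_n=0$. It has codimension at least $n$ in each fiber of $\cC$. This is clear in cases (L) and (S). In case (O) it holds because $Q$ restricts to the non-zero form $q_0(z)+a_0c_0$ on the linear subspace $a_1=\dots=a_n=0$.

There is an open neighborhood $\Omega$ of the identity section of $\bH$ that is isomorphic to an open subscheme of some $\A^N_\Lambda$, with the identity going to the origin. In case (L) use the big cell, and in the other cases use the Cayley transform.

The group $\bH$ acts transitively on the geometric fibers of $\cC$. Hence the orbit map $\bH_A\to\cC_A$, $h\mapsto hv$, is flat on fibers. Both schemes are smooth over $A$, so the orbit map is flat. Therefore the preimage of $\cC_0$ in $\Omega_A$ has codimension at least $n$. Let $W$ be its closure in $\A^N_A=\spec A[T_1,\dots,T_N]$.

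For $1\le i<j$ the element $f^i-f^j=f^i(1-f^{j-i})$ is a unit of $A$. So the hyperplanes $T_N=f^j$, $j\ge1$, are pairwise disjoint, and one of them contains no irreducible component of $W$. The intersection of $W$ with this hyperplane has codimension at least $n$ in the hyperplane.

Repeating the argument, we obtain a section $h=(f^{j_1},\dots,f^{j_N})$ of $\A^N_\Lambda$ such that $h^{-1}(W)$ has codimension at least $n$ in $\spec A$. This section agrees with the origin at the closed point of $\spec\Lambda$. Hence $h\in\Omega(\Lambda)$, and $h$ has the required property.
\end{proof}

\subsection{A curve through the diagonal}
We now construct a curve that meets such a subset in a finite \emph{local} scheme. Locality lets us embed this scheme in the affine line even if the residue field is finite.

\begin{proposition}\label{pr:curve}
Let $X$ be an integral smooth affine $\Lambda$-scheme, and let $x\in X$ lie over the closed point of $\spec\Lambda$. Put $R:=\cO_{X,x}$ and $U:=\spec R$. Let $Y\subset X$ be a closed subset containing $x$. Assume that each irreducible component of $Y$ has codimension greater than $b$ and is not contained in $\{f=0\}$. Then there are
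\begin{itemize}
\item an affine $U$-scheme $C$ with an \'etale $U$-morphism $C\to\A^1_U=\spec R[T]$;
\item a $\Lambda$-morphism $\rho\colon C\to X$;
\item a section $\Delta\colon U\to C$ over $T=0$ such that $\rho\circ\Delta$ is the canonical morphism;
\item an ideal $J\subset TR[T]$ containing a monic polynomial,
\end{itemize}
such that $J$ vanishes at all points of $\rho^{-1}(Y)$, and for all $k\ge1$ the homomorphism
\begin{equation}\label{eq:iso}
    R[T]/J^k\to\cO(C)/J^k\cO(C)
\end{equation}
is an isomorphism.
\end{proposition}
\begin{proof}
Let $m$ be the relative dimension of $X$. Choose a closed embedding $X\subset\A^L_\Lambda$, and let $\overline Y$ be the closure of $Y$ in $\P^L_\Lambda$.

\emph{Step 1. The closed fiber of $\overline Y$ has dimension at most $m-2$.}
Let $Y_1$ be an irreducible component of $Y$. Let $\fq\in\spec\Lambda$ be the image of its generic point, and let $e$ be the dimension of its fiber over $\fq$. Since $X$ is smooth, the codimension of $Y_1$ equals $\height\fq+m-e$. Hence $e\le\height\fq+m-b-1$. By the dimension inequality,
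\[
    \dim\overline{Y_1}\le\dim(\Lambda/\fq)+e=b-\height\fq+e\le m-1.
\]
As $f\notin\fq$, the closed fiber is a proper closed subset of $\overline{Y_1}$. This proves the assertion. In particular, $m\ge2$.

\emph{Step 2. Cutting out the curve.}
Pass to $X_U:=X\times_\Lambda U\subset\A^L_U$, and let $\Delta$ be the diagonal section. Put $o:=\Delta(x)$. This is a $k(x)$-rational point of the closed fiber of $X_U$, and it lies on $Y_U$. After a translation we may assume that $\Delta$ is the zero section of $\A^L_U$.

We choose homogeneous forms $\bar F_1,\dots,\bar F_{m-1}$ on $\P^L_{k(x)}$ successively. We require that they vanish at $o$ and have linearly independent differentials on the closed fiber of $X_U$ at $o$. We also require that $\bar F_i$ vanish identically on no irreducible component of
\[
    Z_i:=\bigl(\overline Y_{k(x)}\cap\{\bar F_1=\dots=\bar F_{i-1}=0\}\bigr)-\{o\}.
\]
This is possible: pick a closed point on each component of $Z_i$, and note that a form of large degree can be prescribed arbitrarily at these points and on the first infinitesimal neighborhood of $o$.

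At each step the dimension of a non-empty $Z_i$ drops. By Step~1, the only common zero of $\bar F_1,\dots,\bar F_{m-1}$ on $\overline Y_{k(x)}$ is $o$.

Lift the $\bar F_i$ to forms $F_i$ over $R$ vanishing on $\Delta$, and put
\[
    C':=X_U\cap\{F_1=\dots=F_{m-1}=0\},\qquad
    Z:=\overline Y_U\cap\{F_1=\dots=F_{m-1}=0\}.
\]
The scheme $C'$ is smooth of relative dimension one over $U$ at $o$. The scheme $Z$ is projective over the local scheme $U$, and its closed fiber is supported at $o$. Hence $Z$ is finite over $U$ and local. It is therefore contained in every open neighborhood of $o$ in $\P^L_U$. In particular, $Z\subset\A^L_U$, so $Z=Y_U\cap C'$ as sets.

\emph{Step 3. The map to the affine line.}
One of the coordinates of $\A^L_U$ has non-zero differential on the closed fiber of $C'$ at $o$; call it $T$. It vanishes on $\Delta$. It defines an \'etale morphism $\tau\colon C\to\A^1_U$ on some affine neighborhood $C$ of $o$ in $C'$.

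Let $D:=Z\cup\Delta(U)$, with the reduced structure. This is a local scheme, finite over $U$, with closed point $o$. Thus $D\subset C$, and this remains true when we shrink $C$ around $o$.

The morphism $\tau|_D$ is finite and unramified, and $o$ has residue field $k(x)$. So its fiber over $\tau(o)$ is $\spec k(x)$. By the Nakayama Lemma, $\tau|_D$ is a closed embedding. Let $J\subset R[T]$ be the ideal of its image $D'$. Since $D'$ is finite over $U$ and contains the zero section, $J$ contains a monic polynomial and $J\subset TR[T]$.

The \'etale morphism $\tau^{-1}(D')\to D'$ has a section with image $D$. Hence $D$ is open and closed in $\tau^{-1}(D')$. Shrinking $C$, we may assume that $\tau^{-1}(D')=D$. Then~\eqref{eq:iso} is an isomorphism for $k=1$, and therefore for all $k$, since $\tau$ is \'etale. Finally, let $\rho$ be the projection to $X$. The set $\rho^{-1}(Y)=Z$ is contained in $D$, so $J$ vanishes on it.
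\end{proof}

\section{End of the proof of Theorem~\ref{th:cancel}}\label{sect:cancel}
It is enough to cancel one free summand of rank one, or one hyperbolic plane, at a time. So we are in one of the cases of Section~\ref{sect:cases}, with an isomorphism $E\oplus A\simeq V_A$ or an isometry $E\perp\mathbb H\simeq V_A$. Let $v\in\cC(A)$ be the image of the first basis vector of the added summand. Then $E\simeq\Phi(v)$, and we have to show that $\Phi(v)\simeq M_A$.

By Popescu's theorem~\cite{Popescu}, a geometrically regular $\Lambda$-algebra is a filtered colimit of smooth $\Lambda$-algebras. Localizing them at the preimages of the maximal ideal of $R$, we may assume that $R=\cO_{X,x}$ with $X$ and $x$ as in Proposition~\ref{pr:curve}.

By Lemma~\ref{lm:position} we may assume that $\height\fa(v)\ge n>b$. If $\fa(v)=A$, we are done by Lemma~\ref{lm:trivial}. Assume that $\fa(v)\ne A$.

Shrink $X$ around $x$ so that $v$ extends to $v_X\in\cC(\cO(X)[1/f])$. Let $Y\subset X$ be the closure of the zero locus of $\fa(v_X)$. Shrinking $X$ again, we may assume that all irreducible components of $Y$ pass through $x$. Their generic points are then the minimal primes over $\fa(v)$ in $A$. Thus Proposition~\ref{pr:curve} applies and gives $C$, $\rho$, $\Delta$, and $J$.

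Put $B':=\cO(C)[1/f]$ and $v_C:=\rho^*v_X\in\cC(B')$. The ideal $J$ vanishes on the zero locus of $\fa(v_C)$, so $J^kB'\subset\fa(v_C)$ for some $k$. Let $I\subset A[T]$ be the preimage of $\fa(v_C)$. It contains $J^k$, and hence a monic polynomial. Since $J\subset TR[T]$, we have $J^{2k+1}\subset TI^2$.

Inverting $f$ in~\eqref{eq:iso}, we obtain a surjection
\[
    B'\to B'/J^{2k+1}B'\simeq A[T]/J^{2k+1}A[T]\to A[T]/TI^2.
\]
It maps $\fa(v_C)$ onto $I/TI^2$. Its composition with evaluation at $T=0$ is $\Delta^*$. Therefore the image $w$ of $v_C$ satisfies the assumptions of Proposition~\ref{pr:criterion}. We conclude that $\Phi(v)\simeq M_A$, which proves Theorem~\ref{th:cancel}.\qed

\section{Proofs of Theorems~\ref{th:forms} and~\ref{th:main}}\label{sect:end}

\subsection{Witt groups}
Write $W^+$ and $W^-$ for the Witt groups of quadratic and of symplectic spaces. We need two known facts.

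\smallskip
\noindent(W1) \emph{Let $R$ be a regular local ring containing $1/2$, with fraction field $K$. Then $W^\pm(R)\to W^\pm(K)$ is injective.} For $W^+$ this is~\cite[Cor.~6.3]{Tursunbaev}. The group $W^-(R)$ is zero because $R$ is local.

\smallskip
\noindent(W2) \emph{Let $S$ be a regular domain of finite dimension containing $1/2$. Let $y\in S$ be a non-zero element such that $S/y$ is regular. Then there is an exact sequence
\[
    W^\pm(S)\to W^\pm(S[1/y])\xrightarrow{\partial}W^\pm(S/y),
\]
compatible with localizations of $S$.} This is the localization sequence of Balmer~\cite{Balmer} combined with the d\'evissage theorem of Gille~\cite{Gille}.

\begin{lemma}\label{lm:Witt}
Let $R$ be a regular local ring containing $1/2$, with fraction field $K$. Let $x_1,\dots,x_t$ be a part of a regular system of parameters of $R$. Then $W^\pm(R[1/(x_1\dotsm x_t)])\to W^\pm(K)$ is injective.
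\end{lemma}
\begin{proof}
We use induction on $t$, for all $R$ at once. The case $t=0$ is (W1). For $t\ge1$ apply (W2) to $S:=R[1/(x_1\dotsm x_{t-1})]$ and $y:=x_t$.

Let $\alpha\in W^\pm(S[1/y])$ vanish over $K$. Localizing $S$ at the prime ideal $(y)$, we see that $\partial\alpha$ vanishes over the fraction field of $S/y$. By the induction hypothesis for $R/x_t$, we get $\partial\alpha=0$. So $\alpha$ comes from an element of $W^\pm(S)$. This element vanishes over $K$, so it is zero by the induction hypothesis for $R$.
\end{proof}

From now on $\Lambda$, $R$, and $f$ are as in Theorems~\ref{th:main} and~\ref{th:forms}, $A=R[1/f]$, and $K$ is the fraction field of $R$. The closed fiber of $\Lambda\to R$ is regular, so $x_1,\dots,x_t$ is a part of a regular system of parameters of $R$.

\begin{proof}[Proof of Theorem~\ref{th:forms}]
A finitely generated projective $A$-module is a localization of a finitely generated $R$-module. The latter has a finite free resolution, so the former is stably free. Now part~(i) follows from Theorem~\ref{th:cancel}(i).

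Let $E$ be a space over $A$ with $E_K\simeq M_K$. By Lemma~\ref{lm:Witt}, the spaces $E$ and $M_A$ have the same Witt class. So they become isometric after adding hyperbolic spaces of projective modules. These modules are stably free, and $E$ and $M$ have the same rank. Thus $E\perp\mathbb H^N\simeq M_A\perp\mathbb H^N$ for some $N$. It remains to apply Theorem~\ref{th:cancel}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $\cE$ be a generically trivial $\bG$-bundle over $A$. Note that $\Pic A=0$ because $R$ is factorial.

\emph{Step 1. The groups $\bSL_{n+1}$, $\bSp_{2n}$, and $\bSO(q)$.}
Here $n$ and the Witt index of $q$ are greater than $b$. By Theorem~\ref{th:forms}, the module or the space associated with $\cE$ is the standard one. This settles the symplectic case. In the other two cases it remains to note that the determinant maps $\bGL_{n+1}(A)\to A^\times$ and $\mathbf O(q)(A)\to\mu_2(A)=\{\pm1\}$ are surjective. The argument for $\bSL_{n+1}$ does not use that $2$ is invertible.

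\emph{Step 2. The group $\bSpin(q)$.}
By Step~1, the induced $\bSO(q)$-bundle is trivial. So $\cE$ comes from a class in $H^1_{\text{\'et}}(A,\mu_2)=A^\times/(A^\times)^2$. The connecting map
\[
    \bSO(q)(A)\to A^\times/(A^\times)^2
\]
is the spinor norm. It is surjective, since the automorphism $\mathrm{diag}(u,u^{-1})$ of a hyperbolic plane in $q$ has spinor norm $u$. Hence $\cE$ is trivial.

\emph{Step 3. Split reductive groups.}
Let $\bG$ be as in~(i). Choose a central extension of split reductive groups
\[
    1\to\bS\to\tilde\bG\to\bG\to1
\]
such that $\bS$ is a split torus and the derived group $\bG'$ of $\tilde\bG$ is simply connected.

The obstruction to lifting $\cE$ to $\tilde\bG$ lies in $H^2_{\text{\'et}}(A,\bS)$ and vanishes over $K$. It is zero, because $H^2_{\text{\'et}}(A,\mathbb G_m)\to H^2_{\text{\'et}}(K,\mathbb G_m)$ is injective for a regular domain~\cite{Grothendieck}. Let $\tilde\cE$ be a lift. It is generically trivial, since $H^1_{\text{\'et}}(K,\bS)$ is trivial.

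The quotient $\tilde\bG/\bG'$ is a split torus and $\Pic A=0$. Hence $\tilde\cE$ reduces to a $\bG'$-bundle $\cE'$. A split maximal torus of $\tilde\bG$ maps onto $\tilde\bG/\bG'$, and the kernel is a split torus. So $\tilde\bG(K)\to(\tilde\bG/\bG')(K)$ is surjective, and $\cE'$ is generically trivial.

Finally, $\bG'$ is a product of split groups $\bSL_{n+1}$, $\bSp_{2n}$, $\bSpin_{2n+1}$, and $\bSpin_{2n}$ with $n>b$. By Steps~1 and~2, the bundle $\cE'$ is trivial. Therefore $\cE$ is trivial.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Balmer}
P.~Balmer.
Triangular Witt groups. Part I, \emph{$K$-Theory}, 19:311--363, 2000; Part II, \emph{Math. Z.}, 236:351--382, 2001.

\bibitem{Bass}
H.~Bass.
$K$-theory and stable algebra.
\emph{Publ. Math. IH\'ES}, 22:5--60, 1964.

\bibitem{BhatwadekarSridharan}
S.~M. Bhatwadekar and R.~Sridharan.
The Euler class group of a Noetherian ring.
\emph{Compositio Math.}, 122:183--222, 2000.

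\bibitem{Cesnavicius}
K.~\v Cesnavi\v cius.
Torsors on the complement of a smooth divisor.
\emph{Camb. J. Math.}, 12, 2024.

\bibitem{CesnaviciusFedorov}
K.~\v Cesnavi\v cius and R.~Fedorov.
Unramified Grothendieck--Serre for isotropic groups.
arXiv:2311.08660.

\bibitem{FedorovMixed}
R.~Fedorov.
On the Grothendieck--Serre conjecture on principal bundles in mixed characteristic.
\emph{Trans. Amer. Math. Soc.}, 375:559--586, 2022.

\bibitem{FedorovPurity}
R.~Fedorov.
On the purity conjecture of Nisnevich for torsors under reductive group schemes.
arXiv:2109.10332.

\bibitem{Gabber}
O.~Gabber.
Some theorems on Azumaya algebras.
In \emph{Groupe de Brauer}, Lecture Notes in Math. 844, pages 129--209. Springer, 1981.

\bibitem{Gille}
S.~Gille.
The general d\'evissage theorem for Witt groups of schemes.
\emph{Arch. Math.}, 88:333--343, 2007.

\bibitem{Grothendieck}
A.~Grothendieck.
Le groupe de Brauer II.
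In \emph{Dix expos\'es sur la cohomologie des sch\'emas}, pages 67--87. North-Holland, 1968.

\bibitem{Li}
Y.~Li.
Quillen's local parameter conjecture in dimension four.
arXiv:2610.13469.

\bibitem{Liu}
F.~Liu.
The unramified Grothendieck--Serre conjecture.
arXiv:2609.20015.

\bibitem{Nisnevich}
Y.~Nisnevich.
Rationally trivial principal homogeneous spaces, purity and arithmetic of reductive group schemes over extensions of two-dimensional regular local rings.
\emph{C. R. Acad. Sci. Paris S\'er. I Math.}, 309:651--655, 1989.

\bibitem{Popescu}
D.~Popescu.
General N\'eron desingularization and approximation.
\emph{Nagoya Math. J.}, 104:85--115, 1986.

\bibitem{Quillen}
D.~Quillen.
Projective modules over polynomial rings.
\emph{Invent. Math.}, 36:167--171, 1976.

\bibitem{Rao}
R.~A. Rao.
On projective $R_{f_1\dots f_t}$-modules.
\emph{Amer. J. Math.}, 107:387--406, 1985.

\bibitem{Roy}
A.~Roy.
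Cancellation of quadratic forms over commutative rings.
\emph{J. Algebra}, 10:286--298, 1968.

\bibitem{Tursunbaev}
A.~Tursunbaev.
The Colliot-Th\'el\`ene conjecture on the isotropy of quadratic forms.
arXiv:2612.04284.

\end{thebibliography}
\end{document}
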